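\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Cl}[Thm]{Claim}
\newtheorem{OP}[Thm]{Open Problem}

\newcommand{\K}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
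\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\initial}{in}

\title{Syzygies of moment ideals of local Dirac mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ideal of relations among the moments $m_0,\dots,m_d$ of a local Dirac mixture of order $l$, which is the ideal of the $l$-th osculating variety of the rational normal curve. For every $l$ and every $d\ge 2l+1$ we compute all its graded Betti numbers and decide which of them are non-zero. In particular, the ideal is generated by quadrics and its resolution is linear for $r$ steps if and only if $d\ge (r+3)l+r$. The case $l=1$ is the theorem on the tangent developable that implies the generic Green conjecture. For arbitrary $d$ we give explicit generators and determine the Castelnuovo--Mumford regularity.
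\end{abstract}

\maketitle

\section{Introduction}

The polynomial relations among the moments of a family of distributions form its moment ideal. Grosdos Koutsoumpelias and Wageringel \cite{GW} studied this ideal for local Dirac mixtures of order $l$, that is, for the functionals
\begin{equation}\label{eq:dirac}
f\longmapsto f(\xi)+\alpha_1f'(\xi)+\dots+\alpha_lf^{(l)}(\xi).
\end{equation}
We write $I_{l,d}$ for the homogeneous ideal of relations among the moments of order at most~$d$. Its zero set $\cX_{l,d}\subseteq\PP^d$ is the $l$-th osculating variety of the rational normal curve. It is also the variety of binary forms of degree $d$ with a root of multiplicity at least $d-l$, known as the coincident root locus of the partition $(d-l,1^l)$.

The main theorem of \cite{GW} gives $\binom{d-2}{2}$ quadrics that generate $I_{1,d}$ for $d\ge6$; an equivalent set appears in \cite{Eis}. It is conjectured in \cite[Section~3.2]{GW} that analogous quadrics generate $I_{l,d}$ for large $d$. In the language of binary forms, this conjecture is covered by earlier work of Weyman. He proved that $I_{l,d}$ is generated in degrees at most~$4$ for $d\ge 2l+1$ \cite[Theorem~3]{Wey89} and by quadrics for $d\ge 4l+1$ \cite[Theorem~2.15]{Wey93b}; we quote these results from \cite{Chi} and \cite{Mas1}. He also studied the Hilbert function \cite{Wey93a}. The scheme cut out by the quadrics for smaller $d$ was recently investigated by Massri \cite{Mas2}.

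Less is known about higher syzygies. The Betti numbers of $I_{1,d}$ were determined by Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}, who deduced from them Green's conjecture for general canonical curves. Raicu, Sam, Weyman and Yang \cite{RSWY} recently treated the coincident root loci of the partitions $(a^b)$. According to their account, the only other non-trivial families with known syzygies are $(d)$ and $(d-1,1)$.

In this paper we compute the Betti table of $I_{l,d}$ for every order $l$ and every $d\ge 2l+1$. This is exactly the range in which distinct osculating spaces are disjoint, so that each point of $\cX_{l,d}$ determines its support $\xi\in\PP^1$. Theorem~\ref{main} gives a formula for each entry of the table and says exactly when that entry vanishes. In contrast with the first order case, syzygies of different homological degrees can have the same internal degree, so the table cannot be read off from the Hilbert series.

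The proof combines the geometric technique for syzygies \cite{Wey03}, which Weyman applied to these varieties, with differentiation along the curve. As in \cite{AFPRW}, Hermite reciprocity moves the problem to a second polynomial ring. There we identify the syzygies of degree $n$ with the cohomology of a vector bundle of rank $n-1$ on~$\PP^n$. This bundle was constructed by Boralevi, Faenzi and Lella \cite{BFL}, and the resolutions of its exterior powers that we use appear in \cite[Section~3]{RSWY}. The identification of its cohomology with the syzygies of $I_{l,d}$ is the main new step.

In Section~\ref{sec:all} we drop the assumption $d\ge 2l+1$. Theorem~\ref{thm:reg} gives explicit generators and the exact regularity of every non-zero $I_{l,d}$. The individual Betti numbers for $d\le 2l$ remain open. In Section~\ref{sec:appl} we count minimal generators, find the exact number of linear steps in the resolution, and give examples.

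\section{Preliminaries}

\subsection{Moments and roots}\label{sec:moments}

Let $\K$ be an algebraically closed field of characteristic~$0$, and let $1\le l<d$. We denote by $V_a$ the space of polynomials of degree at most $a$ in one variable. The map $X^i\mapsto M_i$ identifies $\Sym V_d$ with $S=\K[M_0,\dots,M_d]$. Up to scaling, the functionals \eqref{eq:dirac} are dense among those that vanish on $(X-\xi)^{l+1}V_{d-l-1}$. Hence $I_{l,d}$ is the intersection, over all $\xi$, of the ideals of $S$ generated by these spaces of linear forms. Note that $I_{d-1,d}=0$. We put $\mm=\langle M_0,\dots,M_d\rangle$ and
\[
b_{i,q}=\dim\Tor_i^S(S/I_{l,d},\K)_{i+q}.
\]

Applying \eqref{eq:dirac} to $(z-X)^d$ gives $\sum_i(-1)^i\binom di m_iz^{d-i}$, where $m_i$ is the $i$-th moment. As the $\alpha_i$ vary, this runs through all monic polynomials of degree $d$ divisible by $(z-\xi)^{d-l}$. Let $\sigma_i$ be the elementary symmetric polynomials in $z_1,\dots,z_d$. The substitution
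\begin{equation}\label{eq:roots}
M_i\longmapsto \sigma_i\big/\tbinom di
\end{equation}
identifies $S_n$ with the symmetric polynomials of degree at most $n$ in each variable. It identifies $(I_{l,d})_n$ with those that vanish when $d-l$ of the variables coincide.

\subsection{Admissible partitions}

For $n\ge1$ let
\[
R=\K[e_0,\dots,e_n],\qquad e=e(t)=e_0+e_1t+\dots+e_nt^n,\qquad \rho_n(s)=\dim R_s.
\]
Thus $\rho_n(s)=\binom{s+n}{n}$ for $s\ge0$ and $\rho_n(s)=0$ for $s<0$. For $p\ge1$ let $\mathfrak a_p\subseteq R$ be the ideal generated by the coefficients of $e(t)^p$.

A sequence $n\ge\lambda_1\ge\dots\ge\lambda_s\ge0$ of integers is \emph{$p$-admissible} if $\lambda_i-\lambda_{i+p-1}\ge2$ for $1\le i\le s-p+1$. Recording the multiplicities of the parts shows that the number of such sequences is
\[
A_p(n,s)=\#\{a\in\N^{n+1}\mid a_0+\dots+a_n=s,\ a_j+a_{j+1}<p\text{ for }0\le j<n\}.
\]
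Grouping the $a_j$ in consecutive pairs gives
\begin{equation}\label{eq:Anonzero}
A_p(n,s)\neq0\iff 0\le s\le (p-1)\lceil (n+1)/2\rceil .
\end{equation}
For $p\ge2$ and a $p$-admissible $\lambda$, put $k=p-1$ and
\[
P_\lambda=\sum_{w\in\mathfrak S_s}w\Biggl(\prod_{i=1}^s z_i^{\lambda_i-2\lfloor (s-i)/k\rfloor}\prod_{\substack{i<j\\ i\equiv j \bmod k}}(z_i-z_j)^2\Biggr).
\]
Symmetrized products of this kind are familiar from the quantum Hall effect \cite{CGT}. The next lemma is known; see \cite{FS,FJMM} and \cite{Wey93a}. We include the short proof.

\begin{Lem}\label{lem:adm}
Let $L$ be the space of symmetric polynomials in $z_1,\dots,z_s$ of degree at most $n$ in each variable that vanish for $z_1=\dots=z_p$, with no vanishing condition if $s<p$. Then $L$ is dual to $(R/\mathfrak a_p)_s$. The lexicographic leading exponents of its non-zero elements are exactly the $p$-admissible sequences, so $\dim L=A_p(n,s)$. For $p\ge2$, the polynomial $P_\lambda$ lies in $L$ and has leading exponent $\lambda$.
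\end{Lem}

\begin{proof}
The case $p=1$ is trivial, so let $p\ge2$. The map $\phi\mapsto\phi(e(z_1)\cdots e(z_s))$ identifies $R_s^*$ with the symmetric polynomials of degree at most $n$ in each variable, and the annihilator of $(\mathfrak a_p)_s$ with $L$. The coefficient of $z^\lambda$ is $\phi(e_\lambda)$, where $e_\lambda=e_{\lambda_1}\cdots e_{\lambda_s}$.

Suppose $\lambda_i-\lambda_{i+p-1}\le1$. Then $(\lambda_i,\dots,\lambda_{i+p-1})$ is the smallest, in dominance order, of the partitions of its sum $c$ into $p$ non-negative parts. Multiply the coefficient of $t^c$ in $e(t)^p$ by the remaining factors of $e_\lambda$. This expresses $e_\lambda$ modulo $\mathfrak a_p$ through monomials $e_\mu$ with $\mu$ lexicographically larger than $\lambda$. So $\lambda$ is not a leading exponent.

Now let $\lambda$ be admissible. Among any $p$ indices, two are congruent modulo $k$, so $P_\lambda$ satisfies the vanishing condition. The exponents $\lambda_i-2\lfloor(s-i)/k\rfloor$ are non-negative and weakly decreasing along each residue class. Sum first over the permutations that preserve each class. This gives a positive multiple of a product, over the classes, of a monomial symmetric polynomial and a squared Vandermonde determinant. The product has leading exponent $\lambda$. Each of its images under $\mathfrak S_s$ has a positive leading coefficient and a leading exponent that is a rearrangement of $\lambda$. Hence $P_\lambda$ has leading exponent $\lambda$, and its degree in each variable is $\lambda_1\le n$.
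\end{proof}

The following consequence extends the initial ideal found in \cite[Section~3.1]{GW} for $l=1$.

\begin{Prop}\label{prop:initial}
Let $k=d-l-1\ge1$. For the degree reverse lexicographic order with $M_0\prec\dots\prec M_d$,
\[
\initial_\prec I_{l,d}=\bigcap_{i=1}^{l+1}\langle M_i,\dots,M_{i+k-1}\rangle^2 .
\]
A Gr\"obner basis consists of the forms of degree $\lambda_1$ that correspond to $P_\lambda$ under \eqref{eq:roots}, where $\lambda_i=a_i+\dots+a_d$ for $1\le i\le d$ and $M^a$ runs through the minimal generators of this monomial ideal.
\end{Prop}

\begin{proof}
The image of $M^a$ under \eqref{eq:roots} has leading exponent $\lambda$, and in each degree the lexicographic order on $\lambda$ corresponds to $\prec$. Since $\lambda_i-\lambda_{i+k}=a_i+\dots+a_{i+k-1}$, the result follows from Lemma~\ref{lem:adm} with $s=d$ and $p=d-l$.
\end{proof}

\section{Resolutions of moment ideals}

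\subsection{Betti numbers for \texorpdfstring{$d\ge2l+1$}{d at least 2l+1}}

To state the main result, we abbreviate
\[
\chi_n(l,m)=(nl+n-1)\rho_n(m-1)-(nl+1)\rho_n(m)+\rho_n(m+l)
\]
and
\begin{multline*}
\kappa_n(l,u)=\sum_{j=0}^{n-2}(-1)^j\binom{nl+n-1}{n-2-j}\\
\cdot\left[\binom{nl+j}{j}\rho_n(u-j)-\binom{nl+j-1}{j-1}\rho_n(u-j-l)\right].
\end{multline*}
A binomial coefficient with negative lower index is zero.

\begin{Thm}\label{main}
Let $l\ge1$ and $d\ge2l+1$. For $i\ge1$ we have $b_{i,q}=0$ unless $q\in\{1,2,3\}$, and
\begin{align*}
b_{i,1}\ne0&\iff d\ge(i+1)(l+1),\\
b_{i,2}\ne0&\iff 2l+i+1\le d\le(i+3)l+i-1,\\
b_{i,3}\ne0&\iff i+2\le d\le i+2+(l-1)\lceil (i+4)/2\rceil.
\end{align*}
For every $n\ge2$, the Betti numbers of internal degree $n$ are
\begin{align*}
b_{n-1,1}&=\kappa_n\bigl(l,\,d-n(l+1)\bigr),\\
b_{n-3,3}&=A_l(n,\,d-n+1),\\
b_{n-2,2}&=b_{n-1,1}+b_{n-3,3}-\chi_n(l,\,d-l-n+1).
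\end{align*}
\end{Thm}

For $l=1$ this is the characteristic zero case of the theorem of \cite{AFPRW} on the tangent developable. Our proof does not use that theorem.

The strategy is as follows. We first study a vector bundle $\cF_n$ on $\PP^n$, whose small rank lets us compute its sections and bound its first cohomology. We then build a complex of free $S$-modules from the cohomology of these bundles and show that it resolves $I_{l,d}$. Finally, we locate the remaining end of the row $q=2$ by applying the same complex to a different pair $(l,d)$.

Fix $l\ge1$. If $0\ne e\in V_n$ and $f\in V_{nl}$, then $le'f-ef'$ lies in $V_{nl+n-2}$. It vanishes exactly when $f/e^l$ is constant. On $\PP^n=\operatorname{Proj}R$ we therefore have an exact sequence of vector bundles
\begin{equation}\label{eq:bundle}
0\to\cO(-l)\xrightarrow{\,e^l\,}V_{nl}\otimes\cO\xrightarrow{\,f\mapsto le'f-ef'\,}V_{nl+n-2}\otimes\cO(1)\to\cF_n^*\to0 .
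\end{equation}
This defines the bundle $\cF_n$ of \cite{BFL,RSWY}. It has rank $n-1$ and determinant $\cO(-(n-1)(l+1))$. Dualizing \eqref{eq:bundle}, twisting by $\cO(m)$ and taking sections gives a complex in degrees $0,1,2$:
\[
T_n(m)\colon\qquad R_{m-1}\otimes V_{nl+n-2}^*\longrightarrow R_m\otimes V_{nl}^*\longrightarrow R_{m+l}.
\]

\begin{Lem}\label{lem:bundle}
The bundles $\cF_n$ have the following properties.
\begin{enumerate}
\item[(a)] For $m\ge1-n$ we have $H^j(\cF_n(m))=H^j(T_n(m))$ for all $j$. In particular, $\cF_n(m)$ then has Euler characteristic $\chi_n(l,m)$, and $h^2(\cF_n(m))=A_l(n,m+l)$.
\item[(b)] Let $n\ge2$ and $u=m-(n-1)l-1$. Then $h^0(\cF_n(m))=\kappa_n(l,u)$, and this is non-zero exactly when $u\ge0$.
\item[(c)] Let $n\ge3$. Then $H^1(\cF_n(m))=0$ for $m>nl-2$. If $m<nl-2$ and $H^1(\cF_n(m))\ne0$, then $H^1(\cF_n(m+1))\ne0$.
\end{enumerate}
\end{Lem}

\begin{proof}
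For $m\ge1-n$, the bundles $\cO(m-1)$, $\cO(m)$ and $\cO(m+l)$ have no higher cohomology. The cokernel of the last map of $T_n(m)$ is $(R/\mathfrak a_l)_{m+l}$. Together with Lemma~\ref{lem:adm} this proves (a).

Let $n\ge2$, and let $\cQ$ be the cokernel of $\cO(-l)\to V_{nl}\otimes\cO$. The exact sequences
\begin{equation}\label{eq:symQ}
0\to\Sym^{j-1}V_{nl}\otimes\cO(-l)\to\Sym^jV_{nl}\otimes\cO\to\Sym^j\cQ\to0
\end{equation}
show that no twist of $\Sym^j\cQ$ has cohomology in degrees $1,\dots,n-2$. Since $\cF_n$ has rank $n-1$, we have $\cF_n\cong\bw^{n-2}\cF_n^*\otimes\det\cF_n$. The $(n-2)$-nd exterior power of
\[
0\to\cQ\to V_{nl+n-2}\otimes\cO(1)\to\cF_n^*\to0
\]
thus gives a resolution $0\to\cP_{n-2}\to\dots\to\cP_0\to\cF_n(m)\to0$ with
\[
\cP_j=\bw^{n-2-j}V_{nl+n-2}\otimes(\Sym^j\cQ)(u-j).
\]
Split it into sequences $0\to\cZ_{j+1}\to\cP_j\to\cZ_j\to0$, where $\cZ_0=\cF_n(m)$ and $\cZ_{n-2}=\cP_{n-2}$. Descending induction on $j$ gives $H^i(\cZ_j)=0$ for $1\le i\le j$. So the resolution stays exact on global sections, and \eqref{eq:symQ} yields $h^0(\cF_n(m))=\kappa_n(l,u)$. This number is zero for $u<0$ and equals $\binom{nl+n-1}{n-2}$ for $u=0$. Multiplying a non-zero section by linear forms completes the proof of (b).

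For $n\ge3$, the connecting maps of the same sequences are injections
\begin{multline*}
H^1(\cF_n(m))\hookrightarrow H^2(\cZ_1)\hookrightarrow\dots\hookrightarrow H^{n-1}(\cZ_{n-2})\\
\hookrightarrow\Sym^{n-3}V_{nl}\otimes H^n\bigl(\cO(m-nl-n+1)\bigr),
\end{multline*}
and they commute with multiplication by linear forms. The last group vanishes for $m>nl-2$. For $m<nl-2$, Serre duality shows that none of its non-zero elements is annihilated by all linear forms. This proves (c).
\end{proof}

\begin{Lem}\label{lem:complex}
For all $1\le l<d$ there is a complex $C=C(l,d)$ of graded free $S$-modules, whose differentials have entries in $\mm$, with terms
\begin{equation}\label{eq:terms}
C_i=\bigoplus_{\substack{n\ge1,\ 0\le j\le2\\ n-j-2=i}}H^j\bigl(\cF_n(d-l-n+1)\bigr)\otimes S(-n).
\end{equation}
It satisfies $C_i=0$ for $i\ge d$, $H_i(C)=0$ for $i>0$, and $H_0(C)\cong I_{l,d}$. Moreover,
\begin{equation}\label{eq:euler}
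\sum_i(-1)^i\dim H_i(C)_n=\chi_n(d-l,\,l)\qquad\text{for all }n\ge1.
\end{equation}
\end{Lem}

\begin{proof}
We work on $\PP^1$ with affine coordinate $t$ and cotangent bundle $\Omega$. For $0\le c\le d$, let $\cK_c\subseteq V_d\otimes\cO$ be the subbundle with fibre $(X-t)^cV_{d-c}$ at $t$. It is isomorphic to $V_{d-c}\otimes\cO(-c)$. The ideal $\cJ_c\subseteq S\otimes\cO$ that it generates has a Koszul resolution with terms $\bw^n\cK_c\otimes S(-n)$, $n\ge1$. Put
\[
\cG^0=\cJ_{l+1},\qquad \cG^1=\cJ_l\otimes\Omega,\qquad \cG^2=\cJ_0\otimes\Omega .
\]
Then $H^0(\cG^0)=I_{l,d}$ by Section~\ref{sec:moments}, while $H^0(\cG^1)=H^0(\cG^2)=0$ because $H^0(\Omega)=0$.

By the Leibniz rule, the derivative $\dd\colon\bw^nV_d\otimes\cO\to\bw^nV_d\otimes\Omega$ with respect to $t$ restricts to the first map in
\begin{equation}\label{eq:derham}
\bw^n\cK_{l+1}\xrightarrow{\ \dd\ }\bw^n\cK_l\otimes\Omega\hookrightarrow\bw^n\cK_0\otimes\Omega .
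\end{equation}
Let $T_n^0\to T_n^1\to T_n^2$ be the result of applying $H^1$ to \eqref{eq:derham}. The composite is zero, since it factors through $H^1(\bw^nV_d\otimes\cO)=0$. The maps \eqref{eq:derham} commute with the Koszul differentials, as these are restrictions of maps that do not depend on $t$. We obtain a double complex of free $S$-modules $T^j_n\otimes S(-n)$, $n\ge1$. Let $\widetilde C$ be its total complex, with this term placed in homological degree $n-j-2$. Since $T_n^j=0$ for $n>d+1$, we have $\widetilde C_i=0$ for $i\ge d$.

The bundles in \eqref{eq:derham} have no global sections. So, for fixed $j$, the complex with terms $T_n^j\otimes S(-n)$ computes the cohomology of $\cG^j$: its homology is $H^1(\cG^j)$ at $n=1$, is $H^0(\cG^j)$ at $n=2$, and vanishes elsewhere. In the resulting spectral sequence, the only non-zero term with $n\ge2$ is $I_{l,d}$, at $(n,j)=(2,0)$. No differential reaches it, and those leaving it end at $(2,1)$ and $(3,2)$. The terms with $n=1$ have negative homological degree. Hence $H_0(\widetilde C)\cong I_{l,d}$ and $H_i(\widetilde C)=0$ for $i>0$.

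For $c\ge1$, the bundle $(V_d\otimes\cO)/\cK_c$ has rank $c$ and slope $d-c+1$. Its $n$-th symmetric power is the degree $n$ part of $(S\otimes\cO)/\cJ_c$, and has rank $\rho_n(c-1)$ and slope $n(d-c+1)$. For $n\ge1$, Riemann--Roch gives
\begin{align*}
\chi(\cG^0_n)&=\rho_n(d)-\bigl(n(d-l)+1\bigr)\rho_n(l),\\
\chi(\cG^2_n)-\chi(\cG^1_n)&=\bigl(n(d-l+1)-1\bigr)\rho_n(l-1).
\end{align*}
The sum of these two numbers is the Euler characteristic of $\widetilde C$ in degree $n$, as required in \eqref{eq:euler}.

Next we identify $T_n^\bullet$. View $\bw^nV_a$ as the space of alternating polynomials in $X_1,\dots,X_n$ of degree at most $a$ in each variable. Dividing by the Vandermonde determinant and setting $e(t)=\prod_i(X_i-t)$ identifies it with $R_{a-n+1}$; this is Hermite reciprocity. The inclusion $\bw^n\cK_c\subseteq\bw^nV_d\otimes\cO$ then becomes multiplication by $e(t)^c$,
\[
R_{d-c-n+1}\otimes\cO(-nc\cdot\infty)\longrightarrow R_{d-n+1}\otimes\cO .
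\]
Compute $H^1$ with the standard affine cover, so that classes are represented by Laurent polynomials in $t$. The residue at $t=0$ makes $H^1(\cO(-nc\cdot\infty))$ dual to $V_{nc-2}$, and $H^1(\Omega(-nc\cdot\infty))$ dual to $V_{nc}$. Thus $T_n^\bullet$ has the same terms as $T_n(m)$ for $m=d-l-n+1$. For a Laurent polynomial $g$ with coefficients in $R_{m-1}$ and for $f\in V_{nl}$, we have
\begin{gather*}
\dd(e^{l+1}g)=e^l\bigl((l+1)e'g+eg'\bigr)\,\dd t,\\
\Res\bigl(f\cdot((l+1)e'g+eg')\,\dd t\bigr)=\Res\bigl(g\cdot(le'f-ef')\,\dd t\bigr),
\end{gather*}
the second identity by integration by parts. So the first map of $T_n^\bullet$ is the transpose of $f\mapsto le'f-ef'$. The second map is $g\,\dd t\mapsto\Res(e^lg\,\dd t)$, the transpose of $1\mapsto e^l$. Therefore $T_n^\bullet\cong T_n(m)$.

Finally, let $C$ be the minimal complex obtained from $\widetilde C$ by splitting off trivial summands. It has the same homology, and $C_i=H_i(\widetilde C\otimes_S\K)\otimes S$. The Koszul differentials vanish modulo $\mm$, so $\widetilde C\otimes_S\K$ is the direct sum of the complexes $T_n^\bullet$. As $m\ge1-n$, Lemma~\ref{lem:bundle}(a) gives \eqref{eq:terms}.
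\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use two claims, which are proved below.

\begin{Cl}\label{cl1}
If $d\ge2l+1$, then $C(l,d)_i=0$ for $i<0$. If $d=2l$, then $C(l,d)_i=0$ for $i<-1$, and $H_{-1}(C(l,d))_n\ne0$ for all $n\ge3$.
\end{Cl}

\begin{Cl}\label{cl2}
Let $n\ge3$. Then $H^1(\cF_n(m))=0$ for $1-n\le m<l$, and $H^1(\cF_n(l))\ne0$.
\end{Cl}

By Lemma~\ref{lem:complex} and Claim~\ref{cl1}, the complex $C(l,d)$ is the minimal free resolution of~$I_{l,d}$. Hence only the rows $q=1,2,3$ occur, and
\begin{equation}\label{eq:betti}
b_{n-q,q}=h^{q-1}\bigl(\PP^n,\cF_n(m)\bigr),\qquad m=d-l-n+1 .
\end{equation}
We have $m-(n-1)l-1=d-n(l+1)$. So the three formulas and the criterion for $b_{i,1}\ne0$ follow from Lemma~\ref{lem:bundle}(a) and (b). The criterion for $b_{i,3}\ne0$ is \eqref{eq:Anonzero} with $n=i+3$. By Claim~\ref{cl2} and Lemma~\ref{lem:bundle}(c), for $n=i+2\ge3$ we have $b_{i,2}\ne0$ exactly when $l\le m\le nl-2$. This is the stated range of $d$.
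\end{proof}

\begin{proof}[Proof of Claim~\ref{cl1}]
Let $d\ge2l$. The summands of \eqref{eq:terms} with $i<0$ have $n=1$, or $n=2$ and $j\ge1$, or $(n,j)=(3,2)$. The bundle $\cF_1$ is zero. The bundle $\cF_2(d-l-1)=\cO_{\PP^2}(d-2l-2)$ has no higher cohomology. So the only possible term in negative degree is
\[
C_{-1}=S(-3)^{A_l(3,d-2)}.
\]
By \eqref{eq:Anonzero}, it vanishes for $d\ge2l+1$ and is non-zero for $d=2l$.

Let $d=2l$ and $N=H_{-1}(C)$. Then $N_3\ne0$ by minimality. The only homology modules of $C$ are $I_{l,d}$ and $N$, so there is an exact sequence
\[
H_d(C\otimes_S\K)\longrightarrow\Tor^S_{d+1}(N,\K)\longrightarrow\Tor^S_{d-1}(I_{l,d},\K).
\]
The left term vanishes because $C_d=0$. The right term vanishes as well. Indeed, $I_{1,2}=0$, and for $l\ge2$ the generators of the initial ideal in Proposition~\ref{prop:initial} involve only $d-1$ variables, so $S/I_{l,d}$ has projective dimension at most $d-1$. Thus $\Tor^S_{d+1}(N,\K)=0$, which means that no non-zero element of $N$ is annihilated by $\mm$. Hence $N_n\ne0$ for all $n\ge3$.
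\end{proof}

\begin{proof}[Proof of Claim~\ref{cl2}]
For $m<0$ the middle term of $T_n(m)$ is zero. For $m=0$ its second map is injective, since the coefficients of $e(t)^l$ are linearly independent.

Let $1\le m\le l$. Then $h^0(\cF_n(m))=0$ by Lemma~\ref{lem:bundle}(b), so part (a) of that lemma gives
\[
h^1(\cF_n(m))=A_l(n,m+l)-\chi_n(l,m).
\]
We interpret both terms using local mixtures of order $m$ with moments up to order $m+l$. By \eqref{eq:roots} and Lemma~\ref{lem:adm}, we have $A_l(n,m+l)=\dim(I_{m,m+l})_n$. Since $m+l\ge2m$, Claim~\ref{cl1} applies to $C'=C(m,m+l)$, and \eqref{eq:euler} for $C'$ reads
\[
\dim(I_{m,m+l})_n-\dim H_{-1}(C')_n=\chi_n(l,m).
\]
Therefore $h^1(\cF_n(m))=\dim H_{-1}(C')_n$. By Claim~\ref{cl1}, this is zero for $m<l$ and non-zero for $m=l$.
\end{proof}

\begin{Rem}
The last column of the table has the single entry $b_{d-2,3}=1$. So $S/I_{l,d}$ has depth $3$ for all $d\ge2l+1$. Its dimension is $l+2$, and hence it is Cohen--Macaulay in this range only for $l=1$.
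\end{Rem}

\subsection{Generators and regularity for all \texorpdfstring{$d$}{d}}\label{sec:all}

When $d\le2l$, a binary form can have several roots of multiplicity $d-l$, and the regularity is no longer $4$. The next result extends Weyman's degree bound to every non-zero moment ideal.

\begin{Thm}\label{thm:reg}
Let $1\le l\le d-2$ and
\[
\nu=\left\lfloor\frac{d}{d-l}\right\rfloor+\left\lfloor\frac{d-1}{d-l}\right\rfloor .
\]
Then $\reg I_{l,d}=2\nu$. In particular, $I_{l,d}$ is generated by those forms $P_\lambda$ of Proposition~\ref{prop:initial} that have degree at most $2\nu$.
\end{Thm}

For $l=d-2$ this gives the degree $2d-2$ of the discriminant. We prove the theorem by computing the local cohomology of the initial ideal and finding a degree in which no cancellation is possible.

Put $p=d-l$ and $k=p-1$. A \emph{window} is a set of $k$ consecutive integers in $\{1,\dots,d-1\}$. By Proposition~\ref{prop:initial}, the initial ideal is $J=\bigcap_W\mathfrak p_W^2$, where $W$ runs through the windows and $\mathfrak p_W=\langle M_i\mid i\in W\rangle$. For a family $\cW$ of windows and a finite set $U$ of integers, let $D(\cW,U)$ be the complex spanned in degree $\tau$ by the $\tau$-element subfamilies of $\cW$ that cover $U$. It is a subcomplex of the augmented cochain complex of the simplex on $\cW$.

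\begin{Lem}\label{lem:cover}
If $H^\tau(D(\cW,U))\ne0$, then $\tau\le\nu$.
\end{Lem}

\begin{proof}
We use two reductions. First, suppose that $W\ne W'$ are members of $\cW$ with $W\cap U\subseteq W'\cap U$. The covers containing $W'$ span a subcomplex, which is acyclic because $W$ can be freely added or removed. So deleting $W'$ from $\cW$ does not change the cohomology. Second, suppose that $W$ is the only member containing some point of $U$. Then $D(\cW,U)$ is $D(\cW\setminus\{W\},U\setminus W)$ with degrees raised by one.

As long as $U\ne\emptyset$, perform the following step. At step $j$, let $v_j=\min U$. Some remaining window contains $v_j$, as otherwise the complex is zero. Let $W_j=\{w_j,\dots,w_j+k-1\}$ be the leftmost one. Delete the other windows containing $v_j$ by the first reduction, and then remove $W_j$ by the second. Once $U$ is empty, we are left with a full augmented cochain complex, which has no cohomology outside degree $0$. So the number of steps is $\tau$.

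By construction, $w_j\le v_j<w_{j+1}$ and $v_{j+1}\ge w_j+k$. Hence $w_1\ge1$, $w_2\ge2$ and $w_{j+2}\ge w_j+p$. Since $w_j\le d-p+1$, there are at most $\lfloor d/p\rfloor$ odd steps and at most $\lfloor(d-1)/p\rfloor$ even steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For a non-empty family $T$ of windows, put $\mathfrak q_T=\sum_{W\in T}\mathfrak p_W^2$. The complex
\[
0\to S/J\to\bigoplus_{|T|=1}S/\mathfrak q_T\to\bigoplus_{|T|=2}S/\mathfrak q_T\to\cdots
\]
is exact, since in each multidegree it is zero or the augmented cochain complex of a non-empty simplex.

Fix $a\in\Z^{d+1}$ and write $|a|=a_0+\dots+a_d$. Let $U=\{i\mid a_i\ge0\}$, let $g$ be the number of negative entries of $a$, and let $\cW_a$ consist of the windows $W\subseteq U$ with $\sum_{i\in W}a_i\le1$. The ring $S/\mathfrak q_T$ is the tensor product of an Artinian algebra in the variables indexed by $\bigcup T$ and a polynomial ring in the others. Its local cohomology in degree $a$ therefore vanishes unless $T\subseteq\cW_a$ and $T$ covers $U$. In that case it is $\K$, in cohomological degree $g$, and the quotient maps induce the identity between these copies of $\K$. It follows that $H^\bullet_\mm(S/J)_a=0$ if $U=\emptyset$, and otherwise
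\begin{equation}\label{eq:local}
H_\mm^{g+\tau-1}(S/J)_a\cong H^\tau(D(\cW_a,U)).
\end{equation}

Suppose that this group is non-zero. Then $\tau\le\nu$ by Lemma~\ref{lem:cover}. As $U$ is covered by $\tau$ members of $\cW_a$, we have $|a|\le\tau-g$. Also $g\ge2$, because no window contains $0$ or $d$. We draw two conclusions. First, $|a|+(g+\tau-1)\le2\nu-1$, so $\reg S/J\le2\nu-1$. Second, $|a|=\nu-2$ forces $\tau=\nu$ and $g=2$. So in total degree $\nu-2$, only $H_\mm^{\nu+1}(S/J)$ can be non-zero.

We show that it is non-zero. Choose $c\in\{1,\dots,p-1\}$, with $c\equiv d\pmod p$ if $p\nmid d$. Call $i\in\{1,\dots,d-1\}$ \emph{marked} if $i\equiv0$ or $i\equiv c\pmod p$. There are $\nu$ marked indices. Put $a_0=a_d=-1$, $a_i=1$ for marked $i$, and $a_i=0$ otherwise, so that $|a|=\nu-2$. A window misses exactly one residue class modulo $p$, and it lies in $\cW_a$ exactly when that class is $0$ or $c$. By the choice of $c$, these windows cover $U=\{1,\dots,d-1\}$. Each of them contains exactly one marked index, and each marked index lies in exactly one of them. So $\cW_a$ has $\nu$ members and is the only cover. By \eqref{eq:local}, $H^{\nu+1}_\mm(S/J)_a=\K$.

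It remains to pass to $I_{l,d}$. By semicontinuity \cite{Sba},
\[
\dim H^i_\mm(S/I_{l,d})_j\le\dim H^i_\mm(S/J)_j\qquad\text{for all }i,j.
\]
This gives $\reg S/I_{l,d}\le2\nu-1$. The two rings have the same Hilbert function, so by the Grothendieck--Serre formula the alternating sums over $i$ of the two sides agree. For $j=\nu-2$ only $i=\nu+1$ contributes. Hence $H_\mm^{\nu+1}(S/I_{l,d})_{\nu-2}\ne0$ and $\reg S/I_{l,d}=2\nu-1$.

Finally, $I_{l,d}$ is generated in degrees at most $2\nu$, and an element of such a degree reduces to zero using only Gr\"obner basis elements of degree at most $2\nu$.
\end{proof}

\begin{OP}
Determine the graded Betti numbers of $I_{l,d}$ for $l+3\le d\le2l$. In this range $C(l,d)$ has homology in negative degrees and is not a resolution.
\end{OP}

\section{Applications}\label{sec:appl}

\subsection{Minimal generators}

The first column of the Betti table extends the main theorem of \cite{GW} to every order. It recovers both of Weyman's degree bounds and shows that his condition $d\ge4l+1$ cannot be weakened.

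\begin{Cor}\label{cor:gens}
For $d\ge2l+1$, the ideal $I_{l,d}$ is minimally generated by the $\binom{d-2l}{2}$ quadrics
\begin{equation}\label{eq:quadrics}
\sum_{j=0}^{2l+1}(-1)^j\binom{2l+1}{j}M_{a+j}M_{b+2l+1-j},\qquad 0\le a<b\le d-2l-1,
\end{equation}
together with $A_l(3,4l-d)$ cubics and $A_l(4,d-3)$ quartics. Cubics are needed exactly when $2l+2\le d\le4l$, and quartics exactly when $d\le3l$.
\end{Cor}

\begin{proof}
Let $\E$ be the linear map $X_0^iX_1^j\mapsto M_iM_j$. The quadric \eqref{eq:quadrics} equals $\E(X_0^aX_1^b(X_1-X_0)^{2l+1})$. It lies in $I_{l,d}$ because $(X_1-X_0)^{2l+1}$ belongs to $\langle(X_0-\xi)^{l+1},(X_1-\xi)^{l+1}\rangle$ for every $\xi$. These quadrics are linearly independent, since the symmetric polynomials $(X_0^aX_1^b-X_0^bX_1^a)(X_1-X_0)^{2l+1}$ are. Their number is $\rho_2(d-2l-2)=b_{1,1}$.

To count cubics, note that $\cF_3^*\cong\cF_3(2l+2)$. Line bundles on $\PP^3$ have no $H^1$ or $H^2$, so the dual of \eqref{eq:bundle} gives $H^2(\cF_3(m))\cong(R/\mathfrak a_l)_{m+l}$ for all $m\in\Z$. By \eqref{eq:betti} and Serre duality,
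\[
b_{1,2}=h^1(\cF_3(d-l-2))=h^2(\cF_3(3l-d))=A_l(3,4l-d).
\]
The other statements are the case $i=1$ of Theorem~\ref{main}.
\end{proof}

\subsection{Linear syzygies}

The ideal $I_{l,d}$ has property $N_{2,r}$ if $b_{i,q}=0$ for all $1\le i\le r$ and $q\ge2$. Thus $N_{2,1}$ means that quadrics generate the ideal, and $N_{2,2}$ adds that linear relations generate all relations among them.

\begin{Cor}\label{cor:Np}
Let $1\le l\le d-2$ and $r\ge1$. Then $I_{l,d}$ has property $N_{2,r}$ if and only if
\[
d\ge(r+3)l+r .
\]
\end{Cor}

\begin{proof}
Suppose that the inequality holds, and let $1\le i\le r$. Then $d>(i+3)l+i-1$, and this number is at least $i+2+(l-1)\lceil(i+4)/2\rceil$. So $b_{i,2}=b_{i,3}=0$ by Theorem~\ref{main}.

Suppose that it fails. If $d\le2l+1$, the first and last of the ideals intersected in Proposition~\ref{prop:initial} involve disjoint sets of variables, so the non-zero ideal $I_{l,d}$ contains no quadric. If $d\ge2l+2$, take the least $i\ge1$ with $d<(i+3)l+i$, so that $i\le r$. Then $d\ge2l+i+1$: this is our assumption if $i=1$, and it follows from $d\ge(i+2)l+i-1$ if $i\ge2$. Hence $b_{i,2}\ne0$.
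\end{proof}

For $l=1$ the bound is $d\ge2r+3$, as in Green's conjecture for a general canonical curve of genus $d$.

\begin{Ex}
For second order local mixtures, quadrics generate the ideal from $d=9$ on and have a linear presentation from $d=12$ on. For $(l,d)=(2,9)$, Theorem~\ref{main} gives the table
\[
\begin{array}{c|cccccccc}
q\backslash i&0&1&2&3&4&5&6&7\\\hline
0&1&-&-&-&-&-&-&-\\
1&-&10&8&-&-&-&-&-\\
2&-&-&35&70&36&-&-&-\\
3&-&-&-&1&20&28&10&1
\end{array}
\]
The entries $b_{4,2}=36$ and $b_{3,3}=1$ both have internal degree $6$, and the Hilbert series sees only their difference. The first two rows can overlap in the same way. For $(l,d)=(3,12)$ there are $b_{2,1}=11$ linear relations among the $15$ quadrics, and one cubic generator is still needed.
\end{Ex}

\begin{thebibliography}{AFPRW19}

\bibitem[AFPRW19]{AFPRW} M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu and J.~Weyman, \emph{Koszul modules and Green's conjecture}, Invent. Math. 218 (2019), 657--720.

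\bibitem[BFL18]{BFL} A.~Boralevi, D.~Faenzi and P.~Lella, \emph{A construction of equivariant bundles on the space of symmetric forms}, arXiv:1804.06211.

\bibitem[CGT01]{CGT} A.~Cappelli, L.~S.~Georgiev and I.~T.~Todorov, \emph{Parafermion Hall states from coset projections of abelian conformal theories}, Nuclear Phys. B 599 (2001), 499--530.

\bibitem[Chi01]{Chi} J.~V.~Chipalkatti, \emph{On equations defining coincident root loci}, arXiv:math/0110224.

\bibitem[Eis92]{Eis} D.~Eisenbud, \emph{Green's conjecture: an orientation for algebraists}, in: Free resolutions in commutative algebra and algebraic geometry (Sundance, 1990), Jones and Bartlett, 1992, 51--78.

\bibitem[FJMM02]{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, \emph{A differential ideal of symmetric polynomials generated by Jack polynomials at $\beta=-(r-1)/(k+1)$}, Int. Math. Res. Not. (2002), 1223--1237.

\bibitem[FS93]{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

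\bibitem[GW18]{GW} A.~Grosdos Koutsoumpelias and M.~Wageringel, \emph{Moment ideals of local Dirac mixtures}, arXiv:1809.09934.

\bibitem[Mas]{Mas1} C.~Massri, \emph{Irreducibility of quadratic hulls of osculating varieties of closed orbits}, arXiv:1202.5531.

\bibitem[Mas26]{Mas2} C.~Massri, \emph{Quadratic hulls of osculating varieties of rational normal curves}, arXiv:2610.28499.

\bibitem[RSWY26]{RSWY} C.~Raicu, S.~V~Sam, J.~Weyman and F.~Yang, \emph{Powers of binary forms and derived Hermite reciprocity}, arXiv:2602.15175.

\bibitem[Sba01]{Sba} E.~Sbarra, \emph{Upper bounds for local cohomology for rings with given Hilbert function}, Comm. Algebra 29 (2001), 5383--5409.

\bibitem[Wey89]{Wey89} J.~Weyman, \emph{The equations of strata for binary forms}, J. Algebra 122 (1989), 244--249.

\bibitem[Wey93a]{Wey93a} J.~Weyman, \emph{On the Hilbert functions of multiplicity ideals}, J. Algebra 161 (1993), 358--369.

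\bibitem[Wey93b]{Wey93b} J.~Weyman, \emph{Gordan ideals in the theory of binary forms}, J. Algebra 161 (1993), 370--391.

\bibitem[Wey03]{Wey03} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
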